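\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{An Unbounded Gap Between the Cut-Set Bound and the Secrecy Capacity with Nonuniform or Restricted Wiretap Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A source sends a secret message to one sink over an acyclic network in which every node may generate random keys. Cui, Ho and Kliewer showed that the cut-set bound can exceed the secrecy capacity by a factor of at least $6/5$ when the wiretap set is unknown. We show that the ratio is unbounded. It can be $\Omega(\sqrt{\log k})$ when any $k$ of a given set of unit capacity links can be wiretapped, and also when any $k$ links of a network with unequal capacities can be wiretapped. The proof applies to all codes and uses only wiretaps on the links entering the sink. For such wiretaps we give a linear code that achieves the cut-set bound within a factor $O(\log^2K)$, where $K$ is the in-degree of the sink. For general collections of $N$ wiretap sets, we show that the worst case ratio is exactly $N$. Finally, for general collections the ratio can be polynomial in the number of links.
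\end{abstract}

\begin{IEEEkeywords}
Secrecy capacity, network coding, cut-set bound, local keys, Loomis--Whitney inequality.
\end{IEEEkeywords}

\section{Introduction}

In secure network coding, a wiretapper picks one set of links from a known collection and must learn nothing about the message. If the nodes are told which set was picked, they can route around it, and the resulting rate is the cut-set bound. We ask how much of this rate can be lost when they are not told.

Cai and Yeung \cite{cai} introduced the problem. They showed that nothing is lost when all links have unit capacity, any $k$ of them can be wiretapped, and keys originate at the source. Cui, Ho and Kliewer \cite{cui} studied restricted wiretap sets and unequal capacities, and proposed injecting and canceling keys at intermediate nodes. They gave a network with cut-set bound $2$ and secrecy capacity between $1$ and $5/3$. Later work showed that finding the capacity is as hard as multiple-unicast network coding \cite{chan,huang18}. It also gave bounds based on the entropic region \cite{jalali}, on the backward links of a cut \cite{huang14} and on the key rate \cite{cheng}, and settled the uniform case with one key-generating node \cite{chaudhuri}. To our knowledge, none of these results decides whether a constant fraction of the cut-set bound is always achievable in the settings of \cite{cui}. For a different problem, undirected multiple unicast without secrecy, Cao \cite{cao} recently obtained a gap between cuts and coding whose order is the square root of the logarithm of the number of sessions.

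We show that no constant fraction is achievable. In both scenarios of \cite{cui}, with $k$ wiretapped links, the ratio of the cut-set bound to the secrecy capacity can be $\Omega(\sqrt{\log k})$ (Theorems~\ref{th:main} and~\ref{th:unequal}). In Scenario~1 all our vulnerable links enter the sink, and we prove that for such networks the ratio is at most polylogarithmic (Theorem~\ref{th:last}). For general collections we determine the worst case exactly: with $N$ wiretap sets, the supremum of the ratio is $N$ (Theorems~\ref{th:share} and~\ref{th:grid}). We also give networks whose ratio is nearly the square root of their size (Theorem~\ref{th:poly}).

\section{Network Model and Problem Formulation}

We use the model of \cite{cui}. The network is a directed acyclic graph with link capacities $c_e$, a source $s$ and a sink $d$. Parallel links are allowed. In a code of blocklength $n$ and rate $R$, the source holds a uniform message $M$ of $nR$ bits, and link $e$ carries at most $nc_e$ bits. Every node has unlimited private randomness, independent of $M$ and of the randomness of other nodes. The outputs of a node are arbitrary functions of its inputs and its randomness, and also of $M$ at the source.

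A collection $\cW$ of wiretap sets is given. The secrecy capacity $C$ is the supremum of rates at which the decoding error tends to zero while the signals on each $\cA\in\cW$ are independent of $M$. We write $C^*$ for the capacity when the code may depend on $\cA$, taken for the worst $\cA$. Two special cases were singled out in \cite{cui}:
\begin{enumerate}
\item In Scenario 1 all capacities are equal, some links are marked vulnerable, and $\cW$ consists of all sets of $k$ vulnerable links.
\item In Scenario 2 the capacities are arbitrary, and $\cW$ consists of all sets of $k$ links.
\end{enumerate}

Our upper bounds on $C$ remain valid if each wiretap set may leak $o(n)$ bits, because they use secrecy only as follows. Suppose that $O$ consists of signals from one wiretap set, and that the inputs of the sink depend on $M$ only through $(P,O)$. Then Fano's inequality gives
\begin{equation}\label{eq:fano}
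nR-o(n)\le I(M;P,O)-I(M;O)=I(M;P\mid O).
\end{equation}

\section{Cut-Set Bound and Achievable Strategies}

\subsection{Cut-Set Bound}

The cut-set bound of \cite{cui} is
\[
B=\min_{\cA\in\cW}\ (\text{maximum $s$--$d$ flow after deleting }\cA).
\]
Routing around a known wiretap set gives $C^*\ge B$. With keys at intermediate nodes, backward links across a cut can make $C$ exceed $B$ \cite{huang14}. This does not happen in the unit capacity networks of Theorems~\ref{th:main}, \ref{th:grid} and~\ref{th:poly}. In each of them the minimum is attained at a cut with no backward links, so (\ref{eq:fano}) gives $C\le C^*=B$.

\subsection{Achievable Strategies for Unknown Wiretap Set}

In Scenarios 1 and 2, a standard truncation from multiroute flows \cite{kishimoto} gives $C\ge B/(k+1)$. Reduce every vulnerable link to capacity at most $B/(k+1)$. Every cut still has capacity at least $B$, since either it contains $k+1$ reduced links or its reduced links fit in one wiretap set. Now apply the global key strategy of \cite{cai} to a flow of value $B$, with key rate $kB/(k+1)$. We give two further strategies.

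\emph{Strategy A: One Additive Share for Each Wiretap Set}

This strategy is elementary. Its interest is that its guarantee cannot be improved, as Section~\ref{sec:general} shows.

\begin{theorem}\label{th:share}
For every network, $C\ge C^*/|\cW|\ge B/|\cW|$.
\end{theorem}

\begin{IEEEproof}
Let $\cW=\{\cA_1,\dots,\cA_N\}$. Write $M=M_1+\dots+M_N$, where any $N-1$ of the shares are uniform and independent of $M$. During the $j$-th of $N$ equal parts of the block, send $M_j$ with a code that is secure against $\cA_j$, using fresh randomness. A wiretapper on $\cA_j$ learns nothing about $M$, even if it is given all shares other than $M_j$.
\end{IEEEproof}

\emph{Strategy B: Local Keys Arranged Along a Tree}

Suppose that only links entering the sink can be wiretapped. A node upstream of two such links can add a key to one and subtract it from the other, which leaves their sum unchanged. A construction of this kind gives the connectivity criterion for sending one symbol; see \cite{ando} and the references there. We arrange such keys along trees that span the links of the sink, and then average over the trees.

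\begin{theorem}\label{th:last}
Suppose that the sink has $K\ge2$ incoming links and that every wiretap set consists of such links. Then linear codes with zero error and perfect secrecy achieve rate $\Omega(B/\log^2K)$, with an absolute implied constant.
\end{theorem}

\begin{IEEEproof}
See Appendix~A.
\end{IEEEproof}

\section{Unachievability of Any Constant Fraction of the Cut-Set Bound}

\subsection{Restricted Wiretap Set (Scenario 1)}

\begin{theorem}\label{th:main}
For every $N\ge2$ and every $k\ge(2\cdot6^N)^N$ there is a Scenario~1 network with $k$ wiretapped links in which
\[
C\le \frac{7}{N}\,B .
\]
All its vulnerable links enter the sink, whose in-degree is at most $2k$. In particular, the ratio $B/C$ can be $\Omega(\sqrt{\log k})$.
\end{theorem}

Put
\[
q=2\cdot6^N,\qquad m=q^{N-1},\qquad [q]=\{1,\dots,q\}.
\]
A \emph{face} is a word of length $N$ over $[q]\cup\{*\}$. Let $\cF_\rho$ be the set of faces with $\rho$ stars, so that $|\cF_\rho|=\binom N\rho q^{N-\rho}$. The faces in $\cF_0$ are called \emph{points}. A \emph{parent} of a face is obtained by replacing one of its values with a star. Define
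\[
\gamma_\rho=\frac{2^{-\rho}q^N}{|\cF_\rho|}.
\]
The network has the following links, all of unit capacity.
\begin{itemize}
\item Each face $f\in\cF_\rho$ has two nodes $f^-$ and $f^+$, with $\lceil\gamma_\rho\rceil$ parallel links from $f^-$ to $f^+$.
\item If $f$ is a parent of $g$, there are $m$ parallel links from $f^+$ to $g^-$.
\item The source is $f^-$ for the unique face $f\in\cF_N$. The nodes $p^+$ of all points $p$ are merged to form the sink. Since $\gamma_0=1$, each point has one link to the sink.
\item There are $k-(q^N-m)$ direct links from $s$ to $d$. They serve only to make $k$ arbitrary.
\end{itemize}
The vulnerable links are the $k+m\le2k$ links entering the sink.

The idea is as follows. For each coordinate $a$, the wiretapper may spare any one of the $q$ hyperplanes $\{p:p_a=i\}$. The signals on these hyperplanes must be tied together by keys of total rate about $qR$, and only faces with a star in position $a$ can supply them. Faces with few stars serve few coordinates, and faces with many stars have little capacity. So the $N$ coordinates need essentially separate keys. A flow, on the other hand, can be adapted to the wiretap set, and we first check that the capacities suffice for this.

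\begin{lemma}\label{lm:flow}
The cut-set bound of this network is $B=m$.
\end{lemma}

\begin{IEEEproof}
Every wiretap set leaves exactly $m$ links into the sink, so $B\le m$. Each direct link carries a unit of flow by itself. It therefore suffices to route one unit through each point of an arbitrary set of at most $m$ points.

We build this flow upwards, level by level. Suppose that each face of $\cF_\rho$, where $\rho<N$, has a load of at most $\gamma_\rho$, and that the total load is at most $m$. We want to split each load among the parents so that no parent receives more than $\gamma_{\rho+1}$. The links between faces impose no constraint. By the max-flow min-cut theorem, it is enough to show for every $G\subseteq\cF_\rho$ that
\begin{equation}\label{eq:hall}
\gamma_{\rho+1}|\partial G|\ge\min(m,\ \gamma_\rho|G|),
\end{equation}
where $\partial G$ is the set of parents of faces in $G$. Let $\mu$ denote the normalized counting measure on each level. Then $\gamma_\rho|G|=2^{-\rho}q^N\mu(G)$.

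For a set $I$ of $\rho$ positions, view the faces of $G$ with star set $I$ as a subset of $[q]^{N-\rho}$. Let $\delta_I$ be its density, and for $i\notin I$ let $\delta_{I,i}$ be the density of its projection along coordinate $i$. The Loomis--Whitney inequality \cite{lw} states that $\prod_{i\notin I}\delta_{I,i}\ge\delta_I^{N-\rho-1}$ when $\delta_I>0$. By the inequality of arithmetic and geometric means, the average of $\delta_{I,i}$ over $i$ is at least $\delta_I^{1-1/N}$. Each projection is a set of faces of $\partial G$ with star set $I\cup\{i\}$, and this star set is uniform when $(I,i)$ is uniform. Hence
\[
\mu(\partial G)\ge \mathbb E_I\,\delta_I^{1-1/N},\qquad \mu(G)=\mathbb E_I\,\delta_I .
\]
If every $\delta_I\le2^{-N}$, then $\mu(\partial G)\ge2\mu(G)$, which says that $\gamma_{\rho+1}|\partial G|\ge\gamma_\rho|G|$. Otherwise $\mu(\partial G)\ge2^{-N}/\binom N\rho$. Since $2^\rho\binom N\rho\le3^N$, we then have
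\[
\gamma_{\rho+1}|\partial G|\ge\frac{q^N}{2\cdot2^N\cdot2^{\rho}\binom N\rho}\ge\frac{q^N}{2\cdot6^N}=m .
\]
This proves (\ref{eq:hall}).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
Fix a sequence of secure codes of rate $R$. Let $Z^\rho$ denote all signals on the links $(f^-,f^+)$ with $f\in\cF_\rho$, and put $Y=Z^0$. For $\rho\ge1$, let $V_f$ denote the signals leaving $f^+$, and put $V^\rho=(V_f)_{f\in\cF_\rho}$. Let $Y_0$ denote the signals on the direct links. A subscript $a$ on $Z^\rho$ or $V^\rho$ keeps only the faces with a star in position $a$. Put
\[
E_a=(Y_0,\ Z_a^N,V_a^N,\ \dots,\ Z_a^1,V_a^1).
\]

\emph{Step 1: each coordinate accounts for rate $qR$.} Fix $a$. Let block $i$ consist of the faces with value $i$ in position $a$, and let $Y_{(i)}$ be the part of $Y$ coming from its $m$ points. Every link entering a block from outside comes from a face with a star in position $a$. Such faces receive nothing from the blocks. Thus, given $E_a$, the variables $Y_{(1)},\dots,Y_{(q)},M$ are independent.

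The links carrying $Y_0$ and $Y_{(-i)}=(Y_{(i')})_{i'\ne i}$ form a wiretap set. By (\ref{eq:fano}), and because conditioning reduces entropy,
\begin{align*}
nR-o(n)&\le H(Y_{(i)}\mid Y_0,Y_{(-i)})-H(Y_{(i)}\mid M,Y_0,Y_{(-i)})\\
&\le H(Y_{(i)}\mid Y_0,Y_{(1)},\dots,Y_{(i-1)})-H(Y_{(i)}\mid E_a).
\end{align*}
Summing over $i$ gives
\begin{equation}\label{eq:step1}
qnR-o(n)\le H(Y\mid Y_0)-H(Y\mid E_a)=I(E_a;Y\mid Y_0).
\end{equation}

\emph{Step 2: splitting by levels.} Let $D_a^\rho$ be the part of $E_a$ that precedes $Z_a^\rho$. By the chain rule,
\[
I(E_a;Y\mid Y_0)\le\sum_{\rho=1}^N\Big[H(Z_a^\rho)+I(V_a^\rho;Y\mid D_a^\rho,Z_a^\rho)\Big].
\]
Moreover,
\begin{equation}\label{eq:step2}
\begin{split}
I(V_a^\rho;Y\mid D_a^\rho,Z_a^\rho)
&\overset{(a)}{\le} I(V_a^\rho;Y\mid D_a^\rho,Z^\rho)\\
&\overset{(b)}{=} I(V_a^\rho;Y\mid Z^\rho)\\
&\overset{(c)}{\le} I(V_a^\rho;Z^{\rho-1}\mid Z^\rho),
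\end{split}
\end{equation}
where
\begin{itemize}
\item[(a)] holds because $V_a^\rho$ is independent of $(D_a^\rho,Z^\rho)$ given $Z_a^\rho$;
\item[(b)] holds because $D_a^\rho\to Z^\rho\to(V^\rho,Y)$ is a Markov chain;
\item[(c)] holds because $(Z^\rho,V^\rho)\to Z^{\rho-1}\to Y$ is a Markov chain.
\end{itemize}

\emph{Step 3: summing over the coordinates.} Let $\kappa_\rho=|\cF_\rho|\lceil\gamma_\rho\rceil$ be the total capacity of level $\rho$. Each face of $\cF_\rho$ has a star in exactly $\rho$ positions, so $\sum_aH(Z_a^\rho)\le\rho n\kappa_\rho$.

Order the faces of $\cF_\rho$, and write $V_{<f}$ for the variables $V_g$ of the faces preceding $f$. The variables $V_f$ are independent given $Z^\rho$. Conditioning on more of them can therefore only increase the terms of the chain rule, and so
\[
I(V_a^\rho;Z^{\rho-1}\mid Z^\rho)\le\sum_{f\in\cF_\rho:\,f_a=*}I(V_f;Z^{\rho-1}\mid Z^\rho,V_{<f}).
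\]
The sum of the right side over $a$ equals $\rho\,I(V^\rho;Z^{\rho-1}\mid Z^\rho)$, which is at most $\rho n\kappa_{\rho-1}$. With (\ref{eq:step1}) and (\ref{eq:step2}), and letting $n\to\infty$, we obtain
\[
NqR\le\sum_{\rho=1}^N\rho\,(\kappa_\rho+\kappa_{\rho-1}).
\]
We have $\gamma_0=1$, and $\gamma_\rho\ge(6^N/N)^\rho\ge6$ for $\rho\ge1$. Hence $\kappa_\rho\le\frac76\,2^{-\rho}q^N$ for all $\rho$, and
\[
NqR\le\frac72\,q^N\sum_{\rho\ge1}\rho\,2^{-\rho}=7q^N .
\]
Thus $R\le7m/N=7B/N$ by Lemma~\ref{lm:flow}. Since $(2\cdot6^N)^N=2^{O(N^2)}$, we may take $N=\Omega(\sqrt{\log k})$.
\end{IEEEproof}

Together, Theorems~\ref{th:last} and~\ref{th:main} show that for wiretaps on the $K$ links entering the sink, the worst case ratio lies between $\Omega(\sqrt{\log K})$ and $O(\log^2K)$.

\subsection{Unequal Link Capacities (Scenario 2)}

The conversion used in \cite{cui} carries the result over to Scenario 2.

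\begin{theorem}\label{th:unequal}
For every $N\ge2$, $k\ge(2\cdot6^N)^N$ and $\eta>0$ there is a Scenario~2 network with $k$ wiretapped links in which $B/C\ge N/7-\eta$.
\end{theorem}

\begin{IEEEproof}
In the network of Theorem~\ref{th:main}, replace each link that is not vulnerable by $1/\epsilon$ parallel links of capacity $\epsilon$, and allow any $k$ links to be wiretapped. Deleting at most $k$ unit links leaves a flow of at least $m$, by Lemma~\ref{lm:flow}. Deleting at most $k$ small links removes at most $k\epsilon$ of it. So $B\ge m-k\epsilon$. All the original wiretap sets are still permitted, and each bundle of small links has its original total capacity. So $C\le7m/N$. Now take $\epsilon$ small.
\end{IEEEproof}

\section{General Collections of Wiretap Sets}\label{sec:general}

We now show that Theorem~\ref{th:share} is tight for every number of wiretap sets. A \emph{relay} is a pair of nodes joined by one unit link that is never wiretapped. Links into a relay enter its first node, and links out of it leave its second node.

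For $N\ge1$ and $L\ge2$, place a relay at each $x\in[L]^N$. For each $j$, connect the relays on every line in direction $j$ into a path from $s$ to $d$, in order of increasing $x_j$. These links have unit capacity, and we say that they have \emph{color} $j$. Let $\cA_j$ be the set of colored links whose color is not $j$, and let $\cW=\{\cA_1,\dots,\cA_N\}$. Deleting $\cA_j$ leaves $L^{N-1}$ disjoint paths, so $B=C^*=L^{N-1}$.

\begin{theorem}\label{th:grid}
The secrecy capacity of this network is
\[
C=\frac{L^N}{1+N(L-1)},\qquad\text{so that}\qquad \frac BC=N-\frac{N-1}{L}.
\]
Consequently, over all networks with $N$ wiretap sets, the suprema of $B/C$ and of $C^*/C$ both equal $N$.
\end{theorem}

The converse is an induction over sub-boxes. A similar induction was used by Csirmaz \cite{csirmaz} for secret sharing on the cube.

\begin{IEEEproof}
\emph{Achievability.} Assign one message bit to each relay $x$. The source splits the bit into $N$ additive shares and sends them to $x$ along the $N$ lines through $x$. Relay $x$ adds the shares and passes the bit over its own link. It then splits the bit afresh and sends the new shares along the same lines to $d$. A wiretapper on $\cA_j$ misses one share of each splitting and learns nothing. Each relay link serves $1+N(L-1)$ message bits, and each colored link serves $L$. So blocklength $1+N(L-1)$ suffices for all $L^N$ bits.

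\emph{Converse.} A \emph{$j$-box} is a set of relays obtained by fixing $x_{j+1},\dots,x_N$. For a box $S$, let $\In(S)$ and $\Out(S)$ be the signals entering and leaving it. No path leaves a box and returns to it. So $\Out(S)$ is generated from $\In(S)$ by randomness that is independent of $M$ and of all signals not downstream of $S$. Put
\[
J(S)=I(\In(S);\Out(S)),\qquad \Phi_j=\sum_{j\text{-boxes }S}J(S).
\]
By data processing and Fano's inequality, $\Phi_0\le nL^N$ and $\Phi_N\ge nR-o(n)$. It remains to show that
\begin{equation}\label{eq:drop}
\Phi_{j-1}-\Phi_j\ge(L-1)nR-o(n)\qquad(1\le j\le N).
\end{equation}

For a $(j-1)$-box $T$, split $\Out(T)$ into the signals $P_T$ of color $j$ and the remaining signals $O_T$. Put $\Delta(T)=I(\In(T);P_T\mid O_T)$, so that $J(T)=I(\In(T);O_T)+\Delta(T)$.

A $j$-box $S$ consists of $(j-1)$-boxes $T_1,\dots,T_L$, ordered by $x_j$. We have $\Out(S)=(U_1,\dots,U_L)$, where $U_\ell=O_{T_\ell}$ for $\ell<L$ and $U_L=\Out(T_L)$. Neither $\In(S)$ nor $U_1,\dots,U_{\ell-1}$ is downstream of $T_\ell$. Hence
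\[
H(U_\ell\mid\In(S),U_1,\dots,U_{\ell-1})\ge H(U_\ell\mid\In(T_\ell)),
\]
and so
\begin{equation}\label{eq:box}
J(S)\le\sum_{\ell=1}^LI(\In(T_\ell);U_\ell)=\sum_{\ell=1}^LJ(T_\ell)-\sum_{\ell=1}^{L-1}\Delta(T_\ell).
\end{equation}

Now fix $\ell<L$, and let $T$ range over all $(j-1)$-boxes with $x_j=\ell$. Put $P=(P_T)$ and $O=(O_T)$. Let $G$ denote the signals leaving $s$ or a relay with $x_j<\ell$, and let $G'$ be those of them on links of $\cA_j$. The tuple $(P,O,G')$ contains every signal that leaves the set formed by $s$ and the relays with $x_j\le\ell$. No link enters that set, and $(O,G')$ lies on $\cA_j$. By (\ref{eq:fano}),
\[
nR-o(n)\le I(M;P\mid O,G')\le\sum_TH(P_T\mid O_T)-H(P\mid O,G,M).
\]
Given $(G,M)$, the law of $(P,O)$ is the product of the factors $p(P_T,O_T\mid\In(T))$, and each $\In(T)$ is part of $(G,O)$. Hence $H(P\mid O,G,M)=\sum_TH(P_T\mid O_T,\In(T))$, and therefore $\sum_T\Delta(T)\ge nR-o(n)$. Summing (\ref{eq:box}) over all $j$-boxes now gives (\ref{eq:drop}).

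The last assertion follows from Theorem~\ref{th:share} by letting $L\to\infty$.
\end{IEEEproof}

For $N=L=2$, four relays already give the ratio $3/2$. In general the grid is exponentially large in $N$. With more wiretap sets, the ratio can be polynomial in the size of the network.

\begin{theorem}\label{th:poly}
For every $L\ge2$ and $m=2^{L-1}$, there is a network with $O(Lm^2)$ unit capacity links and a collection $\cW$ such that $B=m$ and $C\le2L$. Thus a network with $E$ links can have $B/C=\Omega(\sqrt E/\log^{3/2}E)$.
\end{theorem}

\begin{IEEEproof}
See Appendix~B.
\end{IEEEproof}

\section{Conclusion}

Not knowing the wiretap set can cost an unbounded factor in rate, even with one sink, arbitrary codes and keys at every node. For $N$ wiretap sets the worst case factor is exactly $N$. For wiretaps on the links entering the sink it is unbounded but polylogarithmic. We have not determined its order in Scenarios 1 and 2 in general, where it lies between $\Omega(\sqrt{\log k})$ and $k+1$.

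\section*{Appendix A: Proof of Theorem~\ref{th:last}}

The averaging over trees follows R\"acke \cite{racke}, and the trees are of the kind introduced in \cite{frt}.

We may assume that $B>0$ and that the capacities are positive and rational. Delete the nodes not reachable from $s$ and the links leaving $d$, and reduce all capacities to at most $B$. This does not change $B$. Give each link into $d$ a separate head, called a \emph{terminal}. Let $\cT$ be the set of terminals, and regard wiretap sets as subsets of $\cT$. For $S\subseteq\cT$, let $f(S)$ be the maximum flow from $s$ to $S$. This function is monotone and subadditive, and $f(\cT\setminus\cA)\ge B$ for every $\cA\in\cW$.

A \emph{fork} between distinct $x,x'\in\cT\cup\{s\}$ is a node, its \emph{apex}, together with a directed path to $x$ and one to $x'$. If $x=s$, the apex is $s$ and the first path is empty. A \emph{chain} from $x_0$ to $x_r$ is a sequence of forks between $x_0$ and $x_1$, between $x_1$ and $x_2$, and so on. A \emph{design} consists of:
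\begin{itemize}
\item a set $\cT'\subseteq\cT$ with $f(\cT'\setminus\cA)\ge B/2$ for all $\cA\in\cW$;
\item a rooted tree with leaf set $\cT'$, whose root is labeled $s$, whose leaves are labeled by themselves, and whose other nodes are labeled by terminals;
\item for each non-root tree node $y$, a chain from the label of its parent to the label of $y$.
\end{itemize}
Let $S_y$ be the set of leaves below $y$. Each occurrence of a link in the chain of $y$ adds $f(S_y)$ to the \emph{load} of that link.

\begin{lemma}\label{lm:code}
Every design yields a linear code of rate $B/2$, with zero error and perfect secrecy, that uses each link at a rate no larger than its load.
\end{lemma}

\begin{IEEEproof}
Scale the capacities so that $R=B/2$ and all values of $f$ are integers. Give the tree edge above $y$ capacity $f(S_y)$. By subadditivity, the tree has a flow of value $R$ from the root to $\cT'\setminus\cA$ for each $\cA$. Linear codes over a large field $\mathbb F$ achieve the minimum of the max-flows in multicast \cite{lyc}. Apply this to the tree, with one virtual sink for each $\cA$. The coding vectors span subspaces $U_y\subseteq\mathbb F^R$ with $\dim U_y\le f(S_y)$, each contained in that of its parent, such that $\sum_{t\in\cT'\setminus\cA}U_t=\mathbb F^R$ for all $\cA$.

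Let $M\in\mathbb F^R$. For each fork from $x$ to $x'$ in the chain of $y$, the apex draws a key $w\in U_y$. It addresses $w$ to $x'$ and $-w$ to $x$. The keys are uniform, subject to the values addressed to $s$ summing to $-M$. This condition involves only keys drawn at $s$. The values travel separately along their paths, except that the last link to a terminal carries only the sum of the values addressed to it. The loads suffice for this, and the signals entering the sink sum to $M$.

Fix $\cA$ and $u\in\mathbb F^R$, and write $u=\sum_{t\in\cT'\setminus\cA}u_t$ with $u_t\in U_t$. For each such $t$, add $u_t$ to every key along the tree path from the root to $t$. The sums at intermediate labels do not change. This operation maps the key assignments for message $M$ bijectively to those for $M+u$, and it preserves the signals on $\cA$. So every message has a valid assignment, and secrecy is perfect.
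\end{IEEEproof}

\begin{lemma}\label{lm:cost}
For all positive link lengths $\ell_e$, some design satisfies
\[
\sum_e\ell_e\,\mathrm{load}(e)\le O(\log^2K)\sum_e\ell_ec_e .
\]
\end{lemma}

\begin{IEEEproof}
Put $\Lambda=\sum_e\ell_ec_e$ and $\epsilon=\Lambda/(KB)$. Lengthen each link into a terminal by $\epsilon$, so that now $\sum_e\ell_ec_e\le2\Lambda$. Let $\dist$ denote directed distance, and let $\cT'$ be the set of terminals $t$ with $\dist(s,t)\le4K^2\epsilon$. Since $f(\{t\})\,\dist(s,t)\le2\Lambda$, every other terminal has $f(\{t\})\le B/(2K)$. So $\cT'$ is admissible.

On $X=\cT'\cup\{s\}$, let $D(x,x')$ be the least length of a chain through elements of $X$. This is a metric with nonzero distances in $[\epsilon,8K^2\epsilon]$. Let $b(x,h)$ denote its closed balls. We use the following result of Mendel and Naor \cite[Lemma 3.1]{mn}. For each $\Delta>0$, a finite metric space has a random partition into sets of diameter at most $\Delta$ such that, for all $x$ and all $0<h\le\Delta/8$, the ball $b(x,h)$ lies in one set with probability at least
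\[
\big(|b(x,\Delta/8)|\,/\,|b(x,\Delta)|\big)^{16h/\Delta}.
\]

Let $\Delta_i=2^{i-1}\epsilon$, and let $r=O(\log K)$ be least with $\Delta_r\ge8K^2\epsilon$. Draw such a partition for each of $\Delta_0,\dots,\Delta_{r-1}$. Let $\Pi_i$ be the common refinement of those with index at least $i$, and let $\Pi_r=\{X\}$. Then $\Pi_0$ consists of singletons. A union bound gives, for all $x$ and $h>0$,
\begin{equation}\label{eq:pad}
\begin{split}
\sum_{i<r}\Delta_i\Pr[\Pi_i\text{ splits }b(x,h)]
&\le2\sum_{\Delta_j<8h}\Delta_j+32h\sum_{j<r}\ln\frac{|b(x,\Delta_j)|}{|b(x,\Delta_j/8)|}\\
&=O(h\log K).
\end{split}
\end{equation}

The non-root tree nodes are the pairs $(i,S)$ with $S\in\Pi_i$ and $s\notin S$. The parent of $(i,S)$ is given by the set of $\Pi_{i+1}$ containing $S$, and is the root if that set contains $s$. Label $(i,S)$ by any element of $S$, and use shortest chains. The cost of this design is at most $\sum_i2\Delta_i\sum_Sf(S)$.

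For $h\in\{\Delta_0,\dots,\Delta_r\}$, let $S^h=\{t\in S:h<D(t,X\setminus S)\le2h\}$. These sets cover $S$, so $f(S)\le\sum_hf(S^h)$. Fix $i$ and $h$, and for $0\le z\le h/2$ consider the node sets $\{v:\dist(v,S^h)\le z\}$. Each omits $s$, so the links entering it have capacity at least $f(S^h)$. The node sets of different $S\in\Pi_i$ are disjoint, since a common node would give a fork of length at most $h$.

A link $e$ therefore enters one of these node sets for a range of $z$ of length at most $\ell_e$. If it does so at all, its head is within $h/2$ of some $t\in S^h$. Let $t_e\in\cT'$ be a terminal nearest to its head. Then $D(t_e,t)\le h$, and so $\Pi_i$ splits $b(t_e,3h)$. Omit the links from whose heads $\cT'$ cannot be reached. Integrating over $z$ gives
\[
\frac h2\sum_Sf(S^h)\le\sum_e\ell_ec_e\,\mathbf 1[\Pi_i\text{ splits }b(t_e,3h)].
\]
By (\ref{eq:pad}), the expectation of $\sum_i2\Delta_i\sum_Sf(S^h)$ is $O(\Lambda\log K)$. There are $O(\log K)$ values of $h$, so the expected cost is $O(\Lambda\log^2K)$.
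\end{IEEEproof}

The designs in Lemma~\ref{lm:cost} have only finitely many load vectors. By the minimax theorem, some convex combination of them has load $O(\log^2K)\,c_e$ on every link $e$. Time sharing among the codes of Lemma~\ref{lm:code}, with independent messages and keys, proves the theorem. \hfill$\blacksquare$

\section*{Appendix B: Proof of Theorem~\ref{th:poly}}

Take $L$ layers of $m$ relays, each indexed by $\mathbb Z_m$. Join $s$ to the first layer, join the last layer to $d$, and join every relay to every relay of the next layer. For each sequence of shifts $\sigma_1,\dots,\sigma_{L-1}\in\mathbb Z_m$ there is a wiretap set. It consists of all links between consecutive layers, except those from relay $i$ of layer $t$ to relay $i+\sigma_t$ of layer $t+1$. Deleting it leaves $m$ disjoint paths, so $B=m$.

Let $Z^t=(Z^t_i)_i$ be the signals on the relay links of layer $t$, and put $X=Z^1$. We choose the shifts one at a time, together with side information $G_t$, starting from an empty $G_1$. Define
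\begin{align*}
\alpha_t&=\sum_iH(Z_i^t\mid G_t)-H(Z^t\mid X,G_t),\\
\beta_t&=\sum_iH(Z_i^t\mid X,G_t)-H(Z^t\mid X,G_t).
\end{align*}
Then $\alpha_1\le nm$ and $\beta_1=0$. Both quantities are conditional divergences from a product law. So they do not increase when the components pass through independent channels that depend only on the side information. They increase by at most $n$ when an $n$-bit variable is added to the side information.

Let $Y_{ij}$ be the signal from relay $i$ of layer $t$ to relay $j$ of layer $t+1$. Choose $\sigma_t$ uniformly. Independently, let $Q$ be empty with probability $1/2$ and a uniformly chosen singleton of $\mathbb Z_m$ otherwise. Let $O_i=(Y_{ij}:j\notin Q,\ j\ne i+\sigma_t)$. Let $P_i=Y_{i,i+\sigma_t}$ if $i+\sigma_t\notin Q$, and let $P_i$ be constant otherwise. For distinct $j$ and $u$, write $Y_{i,-u}$ and $Y_{i,-j,-u}$ for the outputs of relay $i$ with the indicated ones omitted. The chain rule gives
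\[
I(X;Y_{iu}\mid G_t,Y_{i,-u})+I(X;Y_{ij}\mid G_t,Y_{i,-j,-u})\le I(X;Z_i^t\mid G_t).
\]
Average over $j$ and $u$. The first term then corresponds to empty $Q$, and the second bounds the case $Q=\{u\}$. So we can fix $\sigma_t$ and $Q$ such that
\begin{equation}\label{eq:half}
\sum_iI(X;P_i\mid G_t,O_i)\le\frac12\sum_iI(X;Z_i^t\mid G_t)=\frac{\alpha_t-\beta_t}2 .
\end{equation}

Put $P=(P_i)$ and $O=(O_i)$, and define
\begin{align*}
\alpha'&=\sum_iH(P_i\mid G_t,O_i)-H(P\mid X,G_t,O),\\
\beta'&=\sum_iH(P_i\mid X,G_t,O_i)-H(P\mid X,G_t,O).
\end{align*}
By subadditivity of $H(O\mid X,G_t)$ and then data processing,
\[
\beta'\le\sum_iH(P_i,O_i\mid X,G_t)-H(P,O\mid X,G_t)\le\beta_t .
\]
The difference $\alpha'-\beta'$ is the left side of (\ref{eq:half}), so $\alpha'\le(\alpha_t+\beta_t)/2$.

Given $O$, each $Z^{t+1}_j$ with $j\notin Q$ is obtained from $P_{j-\sigma_t}$ through an independent channel. Set $G_{t+1}=(G_t,O,(Z^{t+1}_j)_{j\in Q})$. The two properties above give
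\[
\alpha_{t+1}\le\frac{\alpha_t+\beta_t}2+n,\qquad\beta_{t+1}\le\beta_t+n .
\]
By induction, $\beta_t\le(t-1)n$ and $\alpha_t\le(2^{1-t}m+t)n$. In particular, $\alpha_L\le(L+1)n$.

Finally, $G_L$ consists of signals from one wiretap set and at most $L-1$ relay signals. So $I(M;G_L)\le(L-1)n+o(n)$. Since $M\to X\to(G_L,Z^L)$ is a Markov chain, Fano's inequality gives
\[
nR-o(n)\le I(M;G_L)+I(X;Z^L\mid G_L)\le(L-1)n+\alpha_L+o(n).
\]
Hence $R\le2L$. \hfill$\blacksquare$

\end{document}
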